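\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prb}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf On General Factors\\[8pt]
with Locally Dense Lists}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lu, Wang and Yu proved that an $\{r,r+1\}$-graph has an $H$-factor if all lists $H(v)$ lie in one interval $[m,M]\subseteq[1,r]$ and have at least $(M-m+3)/2$ elements. We dispense with both the regularity and the common interval. In an arbitrary simple graph, let each list satisfy this bound in its own subinterval of $[1,d(v)-1]$, of any length, with midpoint within $1/2$ of $\lambda d(v)$. Then an $H$-factor exists if $\lambda\le1/3$ or $\lambda\ge2/3$. For the other values of $\lambda$, it suffices that the bound be strict at the vertices of odd degree. For $\{r,r+1\}$-graphs and concentric subintervals of $[m,M]$, we show that no strictness is needed for all but $O(r^{3/2})$ pairs $(m,M)$. The bounds on the sizes and on the midpoints are sharp, and the results fail for multigraphs.
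\end{abstract}

\noindent\textbf{2020 AMS Classification:} 05C70

\section{Introduction}

Graphs in this paper are finite and simple. We write $d_G(v)$ for the degree of a vertex $v$ in a graph $G$, and $e_G(S,T)$ for the number of edges between disjoint vertex sets $S$ and $T$. The number of edges leaving a vertex set $X$ is denoted by $d_G(X)$, and $[a,b]$ stands for the set of integers from $a$ to $b$. A {\em set function} $H$ assigns to each vertex $v$ a set $H(v)$ of integers, called its {\em list}. An {\em $H$-factor} is a spanning subgraph in which the degree of every vertex lies in its list. When $H(v)=[g(v),f(v)]$ for all $v$, one speaks of a {\em $(g,f)$-factor}. An {\em $\{r,r+1\}$-graph} has no degrees other than $r$ and $r+1$.

The starting point is the following theorem, proved by Tutte~\cite{Tut78} for regular graphs and by Thomassen~\cite{Tho81} in general.

\begin{thm}[Tutte, Thomassen]\label{thm-TT}
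If $1\le k\le r-1$, then every $\{r,r+1\}$-graph has a spanning subgraph with all degrees in $\{k,k+1\}$.
\end{thm}

Kano and Saito~\cite{KS83} removed the regularity. They showed that a $(g,f)$-factor exists whenever $g<f$ and $g\le\lambda d_G\le f$ for some constant $0\le\lambda\le1$.

For lists with gaps, Shirazi and Verstra\"ete~\cite{SV08} proved by the polynomial method that $|H(v)|>\lceil d_G(v)/2\rceil$ suffices when $H(v)\subseteq[0,d_G(v)]$. Frank, Lau and Szab\'o~\cite{FLS08} gave an elementary proof of the following oriented form; see Hasanvand~\cite{Has22} for a version with prescribed edges.

\begin{thm}[Frank--Lau--Szab\'o]\label{thm-FLS}
If $G$ can be oriented so that every vertex $v$ has out-degree at least $|[0,d_G(v)]\setminus H(v)|$, then $G$ has an $H$-factor.
\end{thm}

Lu, Wang and Yu~\cite{LWY13} combined these two lines of work.

\begin{thm}[Lu--Wang--Yu]\label{thm-LWY}
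Let $G$ be an $\{r,r+1\}$-graph, and let $1\le m\le M\le r$. If
\[
H(v)\subseteq[m,M]\quad\hbox{and}\quad |H(v)|\ge\frac{M-m+3}{2}\qquad\hbox{for all }v,
\]
then $G$ has an $H$-factor.
\end{thm}

Their bound is sharp, but it depends on the most extreme values occurring anywhere in the graph. One widely spread list forces all the other lists to be large. The results known to us that mix narrow and wide lists concern lists of special shapes. Addario-Berry, Dalal and Reed~\cite{ADR08} treated unions of two pairs of consecutive integers, suitably placed around $d_G(v)/2$. Furuya and Kano~\cite{FK24} treated regular graphs of large degree with a list $\{a,b\}$ on an independent set and $\{k,k+1\}$ elsewhere.

We let every vertex $v$ choose its own interval $[m_v,M_v]$, where $m_v<M_v$, and we ask only that
\begin{equation}\label{cond-local}
\bigl|H(v)\cap[m_v,M_v]\bigr|\ge\frac{M_v-m_v+3}{2}.
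\end{equation}
Call $v$ {\em tight} if equality holds in~\eqref{cond-local} and $M_v-m_v>1$. Note that $M_v-m_v$ is odd at a tight vertex. Our first result applies to all graphs.

\begin{thm}\label{thm-main}
Let $G$ be a graph with a set function $H$, and let $0\le\lambda\le1$. Suppose that every vertex $v$ has an interval $[m_v,M_v]\subseteq[1,d_G(v)-1]$ satisfying~\eqref{cond-local} and
\begin{equation}\label{cond-centre}
|m_v+M_v-2\lambda d_G(v)|\le1.
\end{equation}
Then $G$ has an $H$-factor in each of the following cases:
\begin{itemize}
\item[\rm(i)] $\lambda\le1/3$ or $\lambda\ge2/3$;
\item[\rm(ii)] every tight vertex has even degree.
\end{itemize}
One may also allow $m_v=0$ where $2\lambda d_G(v)=m_v+M_v+1$, and $M_v=d_G(v)$ where $2\lambda d_G(v)=m_v+M_v-1$.
\end{thm}

No relation is assumed between the degrees of different vertices, or between the lengths of their intervals. In the setting of Theorem~\ref{thm-LWY} we can say more.

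\begin{thm}\label{thm-reg}
Let $G$ be an $\{r,r+1\}$-graph with a set function $H$, and let $1\le m<M\le r$. Suppose that every vertex $v$ satisfies~\eqref{cond-local} for some interval $[m_v,M_v]\subseteq[m,M]$ with $m_v+M_v=m+M$. Then $G$ has an $H$-factor in each of the following cases:
\begin{itemize}
\item[\rm(a)] every tight vertex has even degree, as is the case if $M-m$ is even or $G$ is regular of even degree;
\item[\rm(b)] $M-m+1\le2r/3$;
\item[\rm(c)] $\min(m-1,\,r-M)\ge6\sqrt r$;
\item[\rm(d)] $G$ is $r$-regular and $[m,M]$ is a proper subset of $[1,r-1]$.
\end{itemize}
\end{thm}

In each of these cases, Theorem~\ref{thm-LWY} is recovered by taking all the intervals equal to $[m,M]$. For an example of what is gained, let $r\ge9$ and distribute the lists
\[
\{3,4\},\qquad\{2,3,5\},\qquad\{1,4,5,6\},\qquad\{1,2,5,6\}
\]
arbitrarily over an $\{r,r+1\}$-graph. An $H$-factor exists by~(b). The first and last lists are disjoint, whereas any two lists in Theorem~\ref{thm-LWY} intersect.

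Case~(c) alone covers all but $O(r^{3/2})$ of the $\binom r2$ pairs $(m,M)$. Outside (b), (c) and (d), however, we need one more element at each tight vertex of odd degree, and there our result does not imply Theorem~\ref{thm-LWY}. We have not been able to settle the following problem, a positive answer to which would remove this exception.

\begin{prb}
Does Theorem~\ref{thm-main} hold without {\rm(i)} and {\rm(ii)}?
\end{prb}

As in~\cite{LWY13}, the factor will consist of a fixed part and a variable part. We cut the variable part into trails and take every second edge of each trail. The degree of a vertex then varies only through the trails that end there, and we arrange that their number matches the length of its interval. A trail of even length acts on its two ends in opposite directions, so Theorem~\ref{thm-FLS} no longer applies. Its replacement rests on a signed version of a recent theorem of Deng and Zhu~\cite{DZ26}, which they used to prove a conjecture of Akbari et al.~\cite{ADEOS20} on orientations. An arc set is {\em Eulerian} if it enters each vertex as often as it leaves it.

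\begin{thm}[Deng--Zhu]\label{thm-DZ}
Every loopless digraph contains a forest whose deletion leaves different numbers of Eulerian arc sets of even and of odd size.
\end{thm}

We also use the factor theorem of Lov\'asz~\cite{Lov70,Lov72} in the form below; see also~\cite[Theorem 2.1]{Seb26}. It is the $(g,f)$-factor theorem, applied after attaching $(f(v)-g(v))/2$ loops to each $v\in P$ and prescribing the degree $f(v)$ there.

\begin{thm}[Lov\'asz]\label{thm-Lovasz}
Let $g\le f$ be integer functions on $V(G)$, and let $P\subseteq V(G)$. Suppose that $g\equiv f\pmod2$ on $P$ and $g<f$ outside $P$. Then $G$ has a $(g,f)$-factor whose degrees on $P$ have the parity of $f$ if and only if
\begin{equation}\label{ineq-Lovasz}
\sum_{v\in S}f(v)+\sum_{v\in T}\bigl(d_G(v)-g(v)\bigr)-e_G(S,T)\ge q(S,T)
\end{equation}
for all disjoint $S,T\subseteq V(G)$. Here $q(S,T)$ counts the components of $G-S-T$ whose vertex set $C$ lies in $P$ and makes $\sum_{v\in C}f(v)+e_G(C,T)$ odd.
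\end{thm}

Section~\ref{sec-signed} deals with signed digraphs. Theorem~\ref{thm-main} is proved in Section~\ref{sec-general}. Section~\ref{sec-reg} contains the proof of Theorem~\ref{thm-reg} and the examples showing sharpness. One of them shows that concentric intervals cannot be replaced by nested ones.

\section{Forbidden degrees in signed digraphs}\label{sec-signed}

In this section $\Gamma=(V,E)$ is a digraph that may have parallel arcs but no loops, and each arc $e$ has a sign $\sigma_e\in\{1,-1\}$. For $Q\subseteq E$, put $\sigma(Q)=\prod_{e\in Q}\sigma_e$. Cycles and forests refer to the underlying multigraph, so two arcs with the same ends form a cycle. We write $S+f$ for $S\cup\{f\}$ and $S-h$ for $S\setminus\{h\}$.

We begin with a lemma in linear algebra. It takes the place of the sum-of-squares argument in~\cite{DZ26}.

\begin{lem}\label{lem-linear}
Let $(b_e)_{e\in X}$ be a finite family of nonzero vectors spanning a real space of dimension $n$, and let $k>n$. Let $c$ be a real function on the spanning $k$-subsets of $X$. Suppose that
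\begin{equation}\label{eq-cut}
\sum_{f\in X\setminus A}c(A+f)\,b_f=0
\end{equation}
for every spanning $(k-1)$-subset $A$. Suppose also that
\begin{equation}\label{eq-circuit}
c(S)=\sum_{h\in B}\alpha_h\,c(S-h+f)
\end{equation}
whenever $S$ is a spanning $k$-subset, $B\subseteq S$ is independent, $f\in X\setminus S$, and $b_f=\sum_{h\in B}\alpha_hb_h$ with all $\alpha_h\ne0$. Then $c=0$.
\end{lem}

\begin{proof}
We use induction on $n$. If $n=0$, then $X$ is empty and has no $k$-subsets. Let $n\ge1$, and let $\phi$ be a nonzero linear functional such that $X'=\{e\in X\mid\phi(b_e)=0\}$ spans $\ker\phi$. For the $(k-1)$-subsets $A$ of $X'$ that span $\ker\phi$, define
\[
c_\phi(A)=\sum_{f\in X\setminus X'}\phi(b_f)\,c(A+f).
\]
We claim that $c_\phi=0$. It inherits~\eqref{eq-circuit} term by term. To check~\eqref{eq-cut}, let $A'$ be a $(k-2)$-subset of $X'$ spanning $\ker\phi$. For $f\in X\setminus X'$, equation~\eqref{eq-cut} for the spanning set $A'+f$ reads
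\begin{equation}\label{eq-split}
\sum_{e\in X'\setminus A'}c(A'+f+e)\,b_e=-\sum_{e\in X\setminus X',\ e\ne f}c(A'+f+e)\,b_e.
\end{equation}
Applying $\phi$ gives
\begin{equation}\label{eq-phi}
\sum_{e\in X\setminus X',\ e\ne f}\phi(b_e)\,c(A'+f+e)=0.
\end{equation}
Multiply~\eqref{eq-split} by $\phi(b_f)$ and sum over $f\in X\setminus X'$. The left side becomes $\sum_{e\in X'\setminus A'}c_\phi(A'+e)b_e$. On the right, the coefficient of each $b_e$ vanishes, by~\eqref{eq-phi} with $e$ and $f$ interchanged. The claim now follows by induction.

Let $S$ be a spanning $k$-subset of $X$, let $B\subseteq S$ be a basis, and let $(\phi_h)_{h\in B}$ be the dual basis. For each $h\in B$ we have
\begin{equation}\label{eq-h}
c(S)+\sum_{f\in X\setminus S}\phi_h(b_f)\,c(S-h+f)=0,
\end{equation}
where terms with $\phi_h(b_f)=0$ are omitted. This follows from~\eqref{eq-cut} if $S-h$ is spanning. Otherwise $S-h$ spans $\ker\phi_h$, and~\eqref{eq-h} says that $c_{\phi_h}(S-h)=0$. Now sum~\eqref{eq-h} over $h\in B$. By~\eqref{eq-circuit}, each $f$ contributes $c(S)$. Hence $(n+|X\setminus S|)\,c(S)=0$.
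\end{proof}

For $R\subseteq S\subseteq E$, define
\[
c(S,R)=\sum_{\substack{Q\text{ Eulerian}\\ Q\cap S=R}}\sigma(Q)\qquad\hbox{and}\qquad c(S)=c(S,S).
\]
When all signs are $-1$, the next lemma follows from Theorems 1 and 2 of~\cite{DZ26}. The identities in its proof are signed forms of the cut and cycle identities of that paper.

\begin{lem}\label{lem-forest}
There is a forest $S\subseteq E$ such that $c(S,R)\ne0$ for all $R\subseteq S$. Each tree of $S$ lies within one strong component of $\Gamma$.
\end{lem}

\begin{proof}
A maximal Eulerian set $S$ has $c(S)=\pm1$. So we may define $k$ as the least size of a set $S$ with $c(S)\ne0$. By inclusion and exclusion,
\begin{equation}\label{eq-IE}
c(S,S\setminus N)=(-1)^{|N|}\sum_{T\subseteq N}(-1)^{|T|}c(S\setminus T)\qquad\hbox{for }N\subseteq S\subseteq E.
\end{equation}
Thus $c(S,R)=\pm c(S)$ when $|S|=k$. Moreover, if $c(S)\ne0$, then $S$ lies in an Eulerian set, so each of its arcs lies on a directed cycle. It therefore suffices to find a forest $S$ with $|S|=k$ and $c(S)\ne0$.

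Let $b_e\in\mathbb R^V$ be $1$ at the head of $e$, $-1$ at its tail, and $0$ elsewhere. A set $Q$ is Eulerian exactly when $\sum_{e\in Q}b_e=0$. Multiply this equation by $\sigma(Q)$ and sum over the Eulerian sets containing a given set $A$ of size $k-1$. As $c(A)=0$, we obtain
\begin{equation}\label{eq-cut2}
\sum_{f\in E\setminus A}c(A+f)\,b_f=0.
\end{equation}

Next, let $C$ be a cycle contained in an arc set $S$. Fix a direction of traversal, with forward arcs $C^+$ and backward arcs $C^-$, so that $\sum_{e\in C^+}b_e=\sum_{e\in C^-}b_e$. The map $Q\mapsto Q\triangle C$ is a bijection from the Eulerian sets with $Q\cap S=S\setminus C^+$ to those with $Q\cap S=S\setminus C^-$. It multiplies $\sigma(Q)$ by $\sigma(C)$. By~\eqref{eq-IE},
\begin{equation}\label{eq-cycle}
\sum_{T\subseteq C^-}(-1)^{|T|}c(S\setminus T)=(-1)^{|C|}\sigma(C)\sum_{T\subseteq C^+}(-1)^{|T|}c(S\setminus T).
\end{equation}
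Call $C$ {\em balanced} if $\prod_{e\in C}(-\sigma_e)=1$. If $|S|=k$ and $C$ is unbalanced, then~\eqref{eq-cycle} gives $c(S)=0$. If $|S|=k+1$ and $C$ is balanced, it gives
\begin{equation}\label{eq-cycle2}
\sum_{h\in C^-}c(S-h)=\sum_{h\in C^+}c(S-h).
\end{equation}

Among the $k$-sets $S$ with $c(S)\ne0$, choose one for which the rank $n$ of $(b_e)_{e\in S}$ is largest. Suppose that $S$ is not a forest, that is, $k>n$. All cycles of $S$ are balanced, so there is a function $\tau\colon V\to\{1,-1\}$ such that $-\sigma_e=\tau(u)\tau(v)$ for each $e\in S$ with ends $u,v$. Let $X\supseteq S$ consist of all arcs that satisfy this equation and have both ends in the same component of $(V,S)$.

Every cycle of $X$ is balanced, so~\eqref{eq-cycle2} yields~\eqref{eq-circuit} for the family $(b_e)_{e\in X}$. Let $A$ be a $(k-1)$-subset of $X$ of rank $n$, and let $f\notin X$. Then $A+f$ has rank $n+1$ or contains an unbalanced cycle. In both cases $c(A+f)=0$. Hence~\eqref{eq-cut2} yields~\eqref{eq-cut}. Lemma~\ref{lem-linear} now gives $c(S)=0$, a contradiction.
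\end{proof}

Let $x\in\{0,1\}^E$. An arc $e$ contributes $x_e$ to its tail. To its head it contributes $x_e$ if $\sigma_e=1$, and $1-x_e$ if $\sigma_e=-1$. Write $s_v(x)$ for the total contribution to $v$. Let $d(v)$ be the number of arcs incident with $v$, and $d^+(v)$ its out-degree.

For orientations, the theorem of~\cite{DZ26} allows $d^+(v)-1$ forbidden values at each vertex, and \cite[Theorem 1.6]{WPC26} allows $d^+(v)$ at a single vertex. We need $d^+(v)$ values everywhere. We get them by using each deleted arc of the forest to exclude an extreme value.

\begin{lem}\label{lem-avoid}
For each $v\in V$, let $B(v)$ be a set of at most $d^+(v)$ integers. Call $v$ {\em exceptional} if $B(v)$ contains neither $0$ nor $d(v)$. If no strong component of $\Gamma$ contains two exceptional vertices, then some $x\in\{0,1\}^E$ satisfies $s_v(x)\notin B(v)$ for all $v$.
\end{lem}

\begin{proof}
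Adding negative integers, we may assume that $|B(v)|=d^+(v)$. Take $S$ from Lemma~\ref{lem-forest}. Choose a root in each component of $(V,S)$ so that all exceptional vertices are roots.

For a non-root $v$, let $e_v$ be the first arc on the path from $v$ to its root, and choose $z_v\in B(v)\cap\{0,d(v)\}$. Fix $x_{e_v}$ so that $e_v$ contributes $1$ to $v$ if $z_v=0$, and $0$ otherwise. This guarantees $s_v(x)\ne z_v$. Put $B'(v)=B(v)\setminus\{z_v\}$ for non-roots and $B'(v)=B(v)$ for roots. The polynomial
\[
\Phi=\prod_{v\in V}\ \prod_{z\in B'(v)}\bigl(s_v(x)-z\bigr)
\]
in the remaining $|E\setminus S|$ variables has degree at most $|E\setminus S|$.

The monomial $\prod_{e\notin S}x_e$ arises by assigning each arc outside $S$ to one of its ends, so that each $v$ receives $|B'(v)|$ arcs. If we also assign $e_v$ to $v$, then each vertex receives $d^+(v)$ arcs. This means precisely that the set $Q$ of arcs assigned to their heads is Eulerian. Here $Q\cap S$ is the fixed set $R=\{e_v\mid v\hbox{ is the head of }e_v\}$. The coefficient of the monomial is therefore
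\[
\sigma(R)\,c(S,R)\prod_{v\in V}|B'(v)|!\ne0.
\]
This coefficient is the alternating sum of the values of $\Phi$ on $\{0,1\}^{E\setminus S}$, as in the Combinatorial Nullstellensatz~\cite{Alo99}. So one of these values is nonzero.
\end{proof}

\section{The existence of $H$-factors in arbitrary graphs}\label{sec-general}

The digraphs of Section~\ref{sec-signed} have no loops, so we need trails that are {\em open}, that is, have distinct ends. The next lemma supplies them by the shifting argument that Lov\'asz~\cite{Lov68} used for path decompositions.

\begin{lem}\label{lem-trails}
Let $K$ be a graph, and let $D$ be an integer function with $1\le D(v)\le d_K(v)$ and $D(v)\equiv d_K(v)\pmod2$ for all $v$. Then $E(K)$ can be partitioned into open trails so that each $v$ is an end of exactly $D(v)$ of them.
\end{lem}

\begin{proof}
Consider the partitions into open trails in which each $v$ is an end of at least $D(v)$ trails. The partition into single edges is one of them. Choose one with the fewest trails, and suppose that some $z$ is an end of more than $D(z)$ trails. By parity, it is an end of at least $D(z)+2$. Join two of them at $z$ to form a trail $T_0$. By minimality, both ends of $T_0$ are the same vertex $v$.

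Let $vu_1$ be the first edge of $T_0$. Given $u_i$, choose a trail $T_i$ ending at $u_i$. It exists because $D(u_i)\ge1$, and it differs from $T_0$ because $u_i\ne v$. If $T_i$ starts at $v$, let $vu_{i+1}$ be its first edge; otherwise stop.

The vertices $u_i$ are distinct. Indeed, let $u_{i+1}=u_{j+1}$ with $0\le j<i$ be the first repetition. Since $K$ is simple, $T_i$ and $T_j$ share an edge, so $T_i=T_j$. Then $j\ge1$ and $u_i=u_j$, which is an earlier repetition. Hence the process stops at some $T_t$, and $T_0,\ldots,T_t$ are distinct.

For $1\le i\le t$, move the edge $vu_i$ from the start of $T_{i-1}$ to the end of $T_i$. The new $T_{i-1}$ runs from $u_i$ to $v$. The new $T_t$ runs from its old start, which is not $v$, to $v$. All trails are now open, and this shift has not changed the number of ends at any vertex. This contradicts the minimality.
\end{proof}

We can now reduce the existence of an $H$-factor to a question about intervals only.

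\begin{lem}\label{lem-key}
Let $G$ be a graph with a set function $H$ satisfying~\eqref{cond-local}. Suppose that $G$ has edge-disjoint spanning subgraphs $K$ and $F$ such that
\begin{itemize}
\item[\rm(A)] $|d_K(v)+2d_F(v)-m_v-M_v|\le1$ for all $v$;
\item[\rm(B)] $d_K(v)\ge M_v-m_v$ whenever $M_v-m_v>1$;
\item[\rm(C)] for any two tight vertices of odd degree in $K$, some set $X$ with $d_G(X)\le1$ contains exactly one of them.
\end{itemize}
Then $G$ has an $H$-factor.
\end{lem}

\begin{proof}
We shall add edges of $K$ to $F$. If $d_K(v)=0$, then $M_v=m_v+1$ and $d_F(v)\in\{m_v,M_v\}\subseteq H(v)$. So we delete such vertices from $K$ and disregard them. For every other vertex, put $\varepsilon_v=d_K(v)+2d_F(v)-m_v-M_v$ and
\[
[a_v,b_v]=\begin{cases}
[m_v-1,\,M_v],&\hbox{if }\varepsilon_v=-1,\\
[m_v,\,M_v],&\hbox{if }\varepsilon_v=0,\\
[m_v,\,M_v+1],&\hbox{if }\varepsilon_v=1.
\end{cases}
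\]
Let $D(v)=b_v-a_v$. Since $a_v+b_v=d_K(v)+2d_F(v)$, we have $D(v)\equiv d_K(v)\pmod2$. Together with (B), this gives $1\le D(v)\le d_K(v)$.

Partition $E(K)$ into trails by Lemma~\ref{lem-trails}, and replace each trail by an edge between its ends. Using Euler tours, orient the resulting multigraph so that $d^+(v)\ge\lfloor D(v)/2\rfloor$ for all $v$. Give an arc the sign $1$ if its trail has odd length, and $-1$ otherwise. Call this signed digraph $\Gamma$.

Given $x\in\{0,1\}^{E(\Gamma)}$, traverse the trail of each arc $e$ from its tail. Add to $F$ its odd-numbered edges if $x_e=1$, and its even-numbered edges if $x_e=0$. Each passage through a vertex adds exactly one to its degree. So the degree of $v$ becomes
\[
d_F(v)+\frac{d_K(v)-D(v)}2+s_v(x)=a_v+s_v(x).
\]

Let $L(v)=H(v)\cap[m_v+1,M_v]$ if $\varepsilon_v=0$ and~\eqref{cond-local} is strict, and let $L(v)=H(v)\cap[m_v,M_v]$ otherwise. In every case $|L(v)|\ge D(v)/2+1$. Hence
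\[
B(v)=\{i\in[0,D(v)]\mid a_v+i\notin L(v)\}
\]
has at most $\lfloor D(v)/2\rfloor\le d^+(v)$ elements.

If $v$ is exceptional, then $a_v,b_v\in L(v)$. This forces $\varepsilon_v=0$ and equality in~\eqref{cond-local}. So either $D(v)=1$, and $v$ forms a strong component by itself, or $v$ is tight and $d_K(v)$ is odd. Since the trails are edge-disjoint, (C) shows that two vertices of the latter kind are separated in $\Gamma$ by a cut with at most one arc. Thus no strong component contains two exceptional vertices, and Lemma~\ref{lem-avoid} provides an $x$ that yields an $H$-factor.
\end{proof}

We shall find $K$ and $F$ by rounding edge weights. For a real function $y$ on $E(G)$, let $y(v)$ be the total weight of the edges at $v$. The following are standard consequences of Lov\'asz's theorem.

\begin{lem}\label{lem-round}
Let $g$, $f$ and $P$ be as in Theorem~\ref{thm-Lovasz}. Suppose that $0\le y(e)\le1$ for all edges $e$, and $g(v)\le y(v)\le f(v)$ for all $v$. Then the factor in that theorem exists in each of the following cases:
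\begin{itemize}
\item[\rm(1)] $P$ is independent and $g=f$ on $P$;
\item[\rm(2)] all edges have the same weight $\mu$, the function $f$ is even on $P$, and $(1-\mu)d_G(X)\ge1$ for every $X\subseteq P$ with $d_G(X)$ odd;
\item[\rm(3)] for some $r$, all weights lie between $1/r$ and $1-1/r$, and $d_G(X)\ge r$ for every nonempty $X\subseteq P$.
\end{itemize}
\end{lem}

\begin{proof}
For the vertex set $C$ of a component of $G-S-T$, let $\omega(C)$ be the sum of $y(e)$ over the edges from $C$ to $S$, plus the sum of $1-y(e)$ over the edges from $C$ to $T$. The left side of~\eqref{ineq-Lovasz} is at least
\[
\sum_{v\in S}y(v)+\sum_{v\in T}\bigl(d_G(v)-y(v)\bigr)-e_G(S,T)\ge\sum_C\omega(C).
\]
So it suffices to show that $\omega(C)\ge1$ when $C$ is counted by $q(S,T)$.

In case~(1), $C$ is a single vertex $v$, and $\omega(C)\ge|f(v)-e_G(C,T)|\ge1$. In case~(2), $e_G(C,T)$ is odd. If $e_G(C,S)\ge1$, then $\omega(C)\ge\mu+(1-\mu)$. If not, then $d_G(C)$ is odd and $\omega(C)=(1-\mu)d_G(C)\ge1$. In case~(3), $\omega(C)\ge d_G(C)/r\ge1$.
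\end{proof}

A {\em $q$-piece} of $G$ is a minimal nonempty vertex set $X$ with $d_G(X)<q$. Distinct $q$-pieces are disjoint, by minimality and the inequality
\[
d_G(X\setminus Y)+d_G(Y\setminus X)\le d_G(X)+d_G(Y).
\]

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Passing to complementary factors replaces $\lambda$ by $1-\lambda$, and each degree $h$ at $v$ by $d_G(v)-h$. The hypotheses are invariant under this change. So we may assume that $\mu=2\lambda\le1$.

Let $R$ consist of one vertex from each $2$-piece, and let $P$ be the set of tight vertices outside $R$. Put $n_v=m_v+M_v$, which is odd on $P$. Let $f(v)=n_v+1$ and
\[
g(v)=\begin{cases}
n_v-1,&\hbox{if }m_v\ge1,\\
n_v,&\hbox{if }m_v=0\hbox{ and }v\notin P,\\
n_v+1,&\hbox{if }m_v=0\hbox{ and }v\in P.
\end{cases}
\]
Then $g(v)\le\mu d_G(v)\le f(v)$ for all $v$. Let $X\subseteq P$ be nonempty. In case~(ii), $d_G(X)$ is even. In case~(i), $X$ contains no $2$-piece, so $d_G(X)\ge3$ if it is odd, while $1-\mu\ge1/3$. Thus Lemma~\ref{lem-round}(2) gives a $(g,f)$-factor $K$ with even degrees on $P$.

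Let $F$ have no edges. Conditions (A) and (B) of Lemma~\ref{lem-key} follow from the choice of $g$ and $f$. Condition (C) holds because all tight vertices of odd degree in $K$ lie in $R$.
\end{proof}

\section{The existence of $H$-factors in $\{r,r+1\}$-graphs}\label{sec-reg}

We now prove Theorem~\ref{thm-reg}. Case~(a) is Theorem~\ref{thm-main}(ii) with $\lambda=(m+M-1)/(2r)$. Indeed, $2\lambda d_G(v)$ equals $m+M-1$ at the vertices of degree $r$, where $M_v=r$ is therefore allowed, and it equals $m+M-1+2\lambda$ at the others.

In the remaining cases we may assume, by (a), that $m+M=2k+1$. We shall choose an integer $p\ge(M-m+1)/2$, and put
\[
j=k-p\qquad\hbox{and}\qquad s=r-2p.
\]
We first find $K$, with degrees close to $2p$, and then look for $F$ in $J=G-E(K)$. Condition (A) says that $d_F(v)$ lies in
\[
I(v)=\bigl[\,\lceil k-d_K(v)/2\rceil,\ \lfloor k+1-d_K(v)/2\rfloor\,\bigr].
\]
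The following types of vertices will occur.
\[
\begin{array}{c|cccc}
\hbox{type}&d_G(v)&d_K(v)&d_J(v)&I(v)\\\hline
1&r&2p&s&[j,j+1]\\
2&r+1&2p&s+1&[j,j+1]\\
3&r+1&2p+2&s-1&[j-1,j]\\
4&r+1&2p+1&s&\{j\}\\
5&r&2p-1&s+1&\{j+1\}\\
6&r&2p+2&s-2&[j-1,j]
\end{array}
\]
We shall always have $0\le j\le s$ and $s>0$. Say that a weight $\nu$ {\em suits} a type if $\nu d_J(v)$ lies between the ends of $I(v)$. Then $j/s$ suits types 1--4, and $(j+1)/(s+1)$ suits types 1 and 5. If $s\ge2$ and $j\le s-1$, then $j/(s-1)$ suits types 1 and~6.

\begin{proof}[Proof of Theorem~\ref{thm-reg}(b)]
Let $2p=M-m+1$, so that $j=m-1$ and $s-j=r-M$. Let $R$ consist of one vertex of largest degree from each $2$-piece. Apply Lemma~\ref{lem-round}(2) with $\mu=2p/r\le2/3$ and $P=V(G)\setminus R$. Its cut condition holds as in the proof of Theorem~\ref{thm-main}. We obtain a subgraph $K$ for which the vertices outside $R$ have types 1--3, and those in $R$ have types 1, 2, 4 or~5. Conditions (B) and (C) hold.

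Suppose that a $2$-piece $X$ contains a vertex of type 4 or 5. This is its only vertex of odd degree in $K$, so an edge of $K$ leaves $X$. Hence no edge of $J$ leaves $X$. In particular, the vertices of types 4 and 5 are independent in $J$. If $X$ contains a vertex of type 5, then all its other vertices have type 1, by the choice of $R$.

Give weight $(j+1)/(s+1)$ to the edges of $J$ inside the pieces with a vertex of type 5, and weight $j/s$ to the other edges of $J$. Lemma~\ref{lem-round}(1) gives a subgraph $F$ of $J$ satisfying (A), and Lemma~\ref{lem-key} applies.
\end{proof}

In case~(c), we show that a piece with a small boundary can accommodate any choice of its boundary edges.

\begin{proof}[Proof of Theorem~\ref{thm-reg}(c)]
By (b), we may assume that $M-m+1>2r/3$. Then $12\sqrt r<r/3$, so $\sqrt r>36$. Put
\[
q=\bigl\lceil\sqrt{r/24}\,\bigr\rceil,\qquad p=\frac{M-m+1}2+q,\qquad\mu=\frac{2p}r.
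\]
We have $25q\le5.2\sqrt r+25\le6\sqrt r$. Since $j=m-1-q$ and $s-j=r-M-q$, it follows that
\begin{equation}\label{ineq-room}
j\ge24q,\qquad s-j\ge24q,\qquad(1-\mu)\frac q2=\frac{sq}{2r}\ge1.
\end{equation}

Let $Y$ be the union of the $q$-pieces. Form $G_0$ from $G-Y$ by replacing each edge between $v\notin Y$ and $Y$ with an edge from $v$ to a new leaf. Give each leaf the list and the interval $[0,1]$. Every nonempty subset of $P=V(G)\setminus Y$ is left by at least $q$ edges. So Lemma~\ref{lem-round}(2) gives a subgraph $K$ of $G_0$ for which all vertices of $P$ have types 1--3. Lemma~\ref{lem-round}(1), with weight $j/s$, then gives $F$. By Lemma~\ref{lem-key}, we can choose among the edges of $G$ that meet $P$ so that all degrees on $P$ lie in their lists. We choose no edges between distinct pieces.

It remains to treat each $q$-piece $X$. For $v\in X$, let $\beta_v$ be the number of edges at $v$ that leave $X$, and let $c_v$ be the number of these already chosen. Thus $\sum_{v\in X}\beta_v<q$. We shall apply Lemma~\ref{lem-key} to $G'=G[X]$, with the list and the interval of $v$ shifted down by $c_v$. For a nonempty proper subset $X'$ of $X$, minimality gives
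\[
2d_{G'}(X')=d_G(X')+d_G(X\setminus X')-d_G(X)>q.
\]
Fix $w\in X$. By~\eqref{ineq-room} and Lemma~\ref{lem-round}(2), $G'$ has a spanning subgraph $K$ whose degrees are even outside $w$, with $|d_K(v)-\mu d_{G'}(v)|<2$ for all $v$. For $J=G'-E(K)$, this implies
\begin{equation}\label{ineq-dev}
|d_K(v)-2p|\le\beta_v+2\qquad\hbox{and}\qquad|d_J(v)-s|\le\beta_v+2.
\end{equation}
Conditions (B) and (C) hold. For (A), we need $d_F(v)+c_v\in I(v)$.

Let $Z$ consist of $w$ and the vertices with $\beta_v>0$. Then $|Z|\le q$, and the vertices of $X\setminus Z$ have types 1--3. Put $\theta=8q/s\le1/6$, and give each edge of $J$ the weight $\nu=(j+\theta)/s$. By~\eqref{ineq-room}, we have $3\theta\le\nu\le1-2\theta$. The total weights at vertices of types 1, 2 and 3 are $j+\theta$, $j+\theta+\nu$ and $j+\theta-\nu$. Each lies between the ends of $I(v)$, at distance at least $\theta$ from both.

For $v\in Z$, let $\delta_v=\min I(v)-c_v-\nu d_J(v)$. By~\eqref{ineq-dev},
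\[
|\delta_v|\le\frac{\beta_v+3}2+\beta_v+(\beta_v+2+\theta)\le3\beta_v+4,
\]
so $\sum_{v\in Z}|\delta_v|\le7q$. At least $s-2q\ge7s/8$ edges of $J$ join $v$ to $X\setminus Z$. Spread the correction $\delta_v$ evenly over them. Together, these corrections change the weight of any edge, and the total weight at any vertex of $X\setminus Z$, by at most $8q/s=\theta$. Hence Lemma~\ref{lem-round}(1), with $P\subseteq\{w\}$, gives the required~$F$.
\end{proof}

In case~(d), we confine a sparse set of vertices to two consecutive degrees, and let them absorb the parity constraints.

\begin{proof}[Proof of Theorem~\ref{thm-reg}(d)]
Let $2p=M-m+1$. The hypothesis gives $s\ge2$ and $0\le j\le s-1$.

A set $X$ with $1\le|X|\le r$ has $d_G(X)\ge|X|(r+1-|X|)\ge r$. So every $r$-piece has more than $r$ vertices, and one of them has all its neighbors in the piece. Let $W$ consist of one such vertex from each $r$-piece. Then $W$ is independent, no vertex has two neighbors in $W$, and $d_G(X)\ge r$ for every nonempty $X$ disjoint from $W$. By~\eqref{cond-local}, each list contains two consecutive integers of $[m,M]$. For $w\in W$, redefine $[m_w,M_w]$ to be such a pair.

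Give weight $1/r$ to the edges meeting $W$, and weight $\mu=(2p-1/r)/(r-1)$ to all other edges. Since $2\le2p\le r-2$, we have $1/r\le\mu\le1-1/r$. The total weight is $1$ at a vertex of $W$, it is $2p$ at a neighbor of $W$, and it is $2p+\mu-1/r$ elsewhere. Lemma~\ref{lem-round}(3), with $P=V(G)\setminus W$, gives a subgraph $K$ with degrees $1$ or $2$ on $W$, for which the neighbors of $W$ have type 1 and the remaining vertices have type 1 or~6. Conditions (B) and (C) hold.

At each $w\in W$, put $m_w$ edges of $J$ into $F$ and leave the others out. This is possible since $m_w\le r-2$, and it gives (A) at $w$. Give each edge of $J-W$ the weight $j/(s-1)$, which suits types 1 and~6. A vertex joined to $W$ in $J$ receives total weight $j$. It needs a degree in $[j-1,j]$ or in $[j,j+1]$ from $J-W$, according as its edge to $W$ is in $F$ or not. So Lemma~\ref{lem-round}(1) completes $F$, and Lemma~\ref{lem-key} applies.
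\end{proof}

We finish with four examples concerning the hypotheses.

First, the bound~\eqref{cond-local} is sharp for both parities of $M_v-m_v$, already for a common interval $[m,M]$, as observed in~\cite{LWY13}. If $M-m$ is odd, give the lower half of $[m,M]$ to one side of $K_{r,r}$ and the upper half to the other. If $m$ and $M$ are odd and $r$ is even, give the odd numbers of $[m,M]$ to every vertex of $K_{r+1}$. In both cases the lists are one element too small, and there is no $H$-factor.

Second, the constant $1$ in~\eqref{cond-centre} cannot be increased. In $K_{r,r+1}$ with $r\ge6$, give the list $\{2,3\}$ to the vertices of degree $r$, and $\{1,2\}$ to the others. With $\lambda=2/r$, the left side of~\eqref{cond-centre} is at most $1+4/r$. An $H$-factor would have at least $2r+2$ and at most $2r$ edges.

Third, the graph must be simple. Two vertices joined by nine parallel edges, with lists $\{3,4\}$ and $\{1,2,5,6\}$, have no $H$-factor.

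Finally, the condition $m_v+M_v=m+M$ in Theorem~\ref{thm-reg} cannot be weakened to the requirement that the intervals be nested. Let $A$ and $B$ be copies of $\mathbb F_2^8\setminus\{0\}$, and join $a\in A$ to $b\in B$ when $a\cdot b=1$. This graph is $128$-regular. The lists
\[
H(a)=[1,64]\cup\{128\}\qquad\hbox{and}\qquad H(b)=\{126,127\}
\]
satisfy~\eqref{cond-local} in $[1,128]$ and $[126,127]$, respectively. The complement of an $H$-factor would have degrees $1$ or $2$ on $B$, and hence at most $510$ edges. Its nonzero degrees on $A$ would be at least $64$, so it would meet at most seven vertices of $A$. Some $b\in B$ is orthogonal to all of these and would have degree $0$, a contradiction.

\begin{thebibliography}{99}

\bibitem{ADR08} L. Addario-Berry, K. Dalal and B. A. Reed, Degree constrained subgraphs, Discrete Appl. Math. 156 (2008), 1168--1174.

\bibitem{ADEOS20} S. Akbari, M. Dalirrooyfard, K. Ehsani, K. Ozeki and R. Sherkati, Orientations of graphs avoiding given lists on out-degrees, J. Graph Theory 93 (2020), 483--502.

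\bibitem{Alo99} N. Alon, Combinatorial Nullstellensatz, Combin. Probab. Comput. 8 (1999), 7--29.

\bibitem{DZ26} C. Deng and X. Zhu, List-avoiding orientation of graphs and spanning Alon--Tarsi subdigraphs, arXiv:2611.40501.

\bibitem{FLS08} A. Frank, L. C. Lau and J. Szab\'o, A note on degree-constrained subgraphs, Discrete Math. 308 (2008), 2647--2648.

\bibitem{FK24} M. Furuya and M. Kano, Degree factors with red-blue coloring of regular graphs, Electron. J. Combin. 31 (2024), doi:10.37236/12299.

\bibitem{Has22} M. Hasanvand, Highly tree-connected complementary modulo factors with bounded degrees, arXiv:2205.09715.

\bibitem{KS83} M. Kano and A. Saito, $[a,b]$-factors of graphs, Discrete Math. 47 (1983), 113--116.

\bibitem{Lov68} L. Lov\'asz, On covering of graphs, in: Theory of Graphs (Tihany, 1966), Academic Press, New York, 1968, 231--236.

\bibitem{Lov70} L. Lov\'asz, Subgraphs with prescribed valencies, J. Combin. Theory 8 (1970), 391--416.

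\bibitem{Lov72} L. Lov\'asz, The factorization of graphs II, Acta Math. Acad. Sci. Hungar. 23 (1972), 223--246.

\bibitem{LWY13} H. Lu, D. G. L. Wang and Q. Yu, On the existence of general factors in regular graphs, SIAM J. Discrete Math. 27 (2013), 1862--1869.

\bibitem{Seb26} A. Seb\H{o}, Matchings: source, goal and faithful companion, arXiv:2602.03966.

\bibitem{SV08} H. Shirazi and J. Verstra\"ete, A note on polynomials and $f$-factors of graphs, Electron. J. Combin. 15 (2008), N22.

\bibitem{Tho81} C. Thomassen, A remark on the factor theorems of Lov\'asz and Tutte, J. Graph Theory 5 (1981), 441--442.

\bibitem{Tut78} W. T. Tutte, The subgraph problem, Ann. Discrete Math. 3 (1978), 289--295.

\bibitem{WPC26} Proof of the Weighted Permanent Conjecture, preprint, arXiv:2612.29378.

\end{thebibliography}

\end{document}
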